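\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4-2}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GK}{G_{\mathrm{K}}}
\newcommand{\lK}{\lambda_{\mathrm{K}}}
\newcommand{\GF}{G_{\mathrm{F}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Nonperturbative gain of stochastic modulational instability in fibers with colored random dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gain of modulational instability (MI) in optical fibers whose group-velocity dispersion (GVD) is a colored random process, of lowpass or bandpass type. The available estimates require either weak noise and small detuning, or a dichotomous process. We prove that, for Gaussian noise of bandwidth $B>2\sqrt2\gamma P$, with $\gamma P$ the inverse nonlinear length, the mean-square gain is given by the root of one scalar line-shape equation, with relative error at most $4(\gamma P)^2/[B^2-4(\gamma P)^2]$. The bound is uniform in the detuning, the noise strength, the mean GVD and the modulation period. For arbitrary $B$ we obtain the exact large-detuning tail of the gain, for all moments and for a single fiber. It decays as $\omega^{-2}$, and its coefficient depends on the noise only through the probability density of zero GVD. Finally, we find the limit $B\to0$ at fixed variance. For Gaussian bandpass noise the mean gain does not tend to the parametric-resonance gain of equal variance, but to the supremum of that gain over all modulation amplitudes.
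\end{abstract}

\maketitle

\section{Introduction}

A continuous wave in a nonlinear dispersive medium can amplify its own sidebands, a phenomenon known as modulational instability (MI) \cite{Zakharov2009}. In the scalar model of a homogeneous fiber this takes anomalous group-velocity dispersion (GVD) \cite{Tai1986}. A GVD that varies along the fiber lifts this restriction. Periodic variations, for instance, produce sidebands by parametric resonance (PR) \cite{Smith1996,Mussot2018}.

Random variations produce gain too. The moment equations can be solved for white noise \cite{Abdullaev1996,Garnier2000}, random kicks \cite{Dujardin2021}, links with random segment lengths \cite{Armaroli2023} and telegraph noise \cite{ArmaroliConforti}. Gaussian noise with a finite correlation length, the natural model of drawing fluctuations, is harder, because its moment hierarchy does not close. It was first considered for parametric amplifiers \cite{Karlsson1998,Farahmand2004}, and weak-noise expansions exist for related oscillators \cite{Blass2013}.

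The closest work to ours is that of Armaroli \textit{et al.} \cite{Armaroli2022}, who treated lowpass (LP) and bandpass (BP) noise by two methods. The cumulant expansion needs $\omega^2\sigma/B\ll1$, where $\omega$ is the detuning, $\sigma^2$ the variance of the GVD and $B$ the noise bandwidth. This condition always fails in the tail of the sidelobe. The functional approach rests on a closure that is exact only for dichotomous noise. Neither comes with an error bound for the Gaussian process.

Here we obtain three rigorous results that assume nothing on the noise strength. The main one, Eq.~\eqref{eq:main}, determines the whole gain curve with an explicit uniform relative error when the correlation length is sufficiently short compared with the nonlinear length. The error is at most $2.6\%$ for the LP gain curves of Ref.~\cite{Armaroli2022}, tails included. The second, Eq.~\eqref{eq:tail}, is the exact tail for any bandwidth. The third, Eq.~\eqref{eq:slow}, is the limit of long correlations, and it corrects the picture of a convergence to PR proposed in Ref.~\cite{Armaroli2022}.

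Several ingredients are classical. The line shape we use is that of Anderson and Kubo \cite{Anderson1954,Kubo1954}. As an uncontrolled approximation, our scalar equation is a Bourret closure \cite{Bourret1962} in the frame of the random phase. It is the analog of the noninteracting-blip approximation for two-level systems \cite{Leggett1987,Goychuk2005}, and related closures are used for plasma instabilities with a broadband pump \cite{Thomson1974,Laval1976}. That strong rotational noise suppresses growth is known \cite{Arnold1983}, and so are slow-switching limits of almost-sure exponents of cooperative systems \cite{Benaim2023}. What is new, to our knowledge, is the uniform error bound and the two limit laws.

The model is set out in Sec.~\ref{sec:model}. Broadband noise is the subject of Sec.~\ref{sec:broad}, large detuning of Sec.~\ref{sec:tail}, and narrowband noise of Sec.~\ref{sec:narrow}. Each of these sections ends with its results, and two appendices hold technical steps. The work is entirely analytical.

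\section{Model description}
\label{sec:model}

The field envelope obeys the nonlinear Schr\"odinger equation
\begin{equation}
i\partial_zU-\tfrac12\beta_2(z)\partial_{tt}U+\gamma|U|^2U=0,
\end{equation}
with $\gamma>0$ and $\beta_2=\beta_2^0+\delta\beta(z)$. The mean GVD $\beta_2^0$ may have either sign. Let $p\equiv\gamma P$, with $P$ the carrier power, and $a\equiv2p$. We linearize about $\sqrt Pe^{ipz}$. The two quadratures of a perturbation at detuning $\omega\ne0$ satisfy
\begin{equation}
\frac{\ud x}{\ud z}=\begin{bmatrix}0&-g\\ g+2p&0\end{bmatrix}x,\qquad g=\frac{\omega^2}{2}\beta_2(z).
\label{eq:lin}
\end{equation}
The transfer matrix $M(z)$ is real and has unit determinant, so we may take $x$ real. With $u=x_1+ix_2$,
\begin{equation}
u'=\tfrac i2\Omega u+ip\bar u,\qquad \Omega(z)\equiv\Omega_0+\omega^2\delta\beta(z),
\label{eq:u}
\end{equation}
where $\Omega_0\equiv\omega^2\beta_2^0+a$. The noise thus enters only through the phase mismatch $\Omega$. It follows that
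\begin{equation}
(|u|^2)'=a\im u^2,\qquad (u^2)'=i\Omega u^2+ia|u|^2.
\label{eq:quad}
\end{equation}
In particular, any transfer matrix over a length $z$ has norm between $1$ and $e^{pz}$, whatever the GVD.

For $q>0$, the gain of the $q$th moment is
\begin{equation}
G_q\equiv\limsup_{z\to\infty}\frac1{qz}\log\langle\|M(z)\|^q\rangle.
\label{eq:Gq}
\end{equation}
All our results hold for the lower limit as well. The mean gain studied in Ref.~\cite{Armaroli2022} is $G_2$. The gain of a single long fiber is $G_0\equiv\lim z^{-1}\log\|M\|$. For stationary ergodic noise it exists almost surely and equals $\lim z^{-1}\langle\log\|M\|\rangle$ \cite{Furstenberg1960}.

We take the processes of Ref.~\cite{Armaroli2022},
\begin{equation}
\delta\beta=\re\big[\psi(z)e^{-i\kappa_0z}\big],\qquad\psi=\psi_1+i\psi_2.
\end{equation}
Here $\psi_{1,2}$ are independent and stationary, with zero mean and autocorrelation $\sigma^2e^{-B|\zeta|}$, $\sigma>0$. They are either Gaussian, or dichotomous with values $\pm\sigma$ and switching rate $B/2$. The LP case is $\kappa_0=0$ and the BP case is $\kappa_0>0$. In the notation of Ref.~\cite{Armaroli2022}, $\sigma^2=N_0B/4$ and $N_0B/2$, respectively.

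In the Gaussian case $Y\equiv\psi e^{-i\kappa_0z}$ is a stationary Markov process, with $\delta\beta=\re Y$ and
\begin{equation}
\ud Y=-cY\ud z+\sigma\sqrt{2B}\,\ud W,\qquad c\equiv B+i\kappa_0,
\label{eq:OU}
\end{equation}
where $W$ is a standard planar Brownian motion. In the dichotomous LP case we set $Y=\psi_1$.

Let $\cL$ be the generator of $Y$, acting on functions that are square integrable for the stationary law. The scalar product $(\cdot,\cdot)$ is antilinear in its first entry, and $Q$ projects on functions of zero mean. We have $\cL1=\cL^*1=0$ and the gap inequality
\begin{equation}
\re(v,-\cL v)\ge B\|Qv\|^2.
\label{eq:gap}
\end{equation}
Indeed, $\cL=-BQ$ in the dichotomous case. In the Gaussian case $\cL$ is the sum of two commuting operators. One is an antisymmetric rotation, and the other equals $-nB$ on Hermite polynomials of degree $n$. Thus $\cL^*$ has the same domain and also obeys Eq.~\eqref{eq:gap}.

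Multiplication by $\delta\beta$ changes the degree $n$ by one, with coefficients $O(\sqrt n)$, so it is $\cL$-bounded with relative bound zero. Hence $\cL\pm i\Omega$ generates a contraction semigroup, with adjoint generator $\cL^*\mp i\Omega$. For $A\equiv\lambda-\cL$ and $\re\lambda>0$, the Feynman--Kac formula gives
\begin{equation}
(A\mp i\Omega)^{-1}v(y)=\int_0^\infty\!\!\ud\zeta\,e^{-\lambda\zeta}\big\langle e^{\pm i\int_0^\zeta\Omega}v(Y_\zeta)\big\rangle_y,
\label{eq:FK}
\end{equation}
where $\langle\cdot\rangle_y$ is the average conditioned on $Y_0=y$.

\section{Broadband random dispersion}
\label{sec:broad}

In this section the noise is Gaussian LP, Gaussian BP or dichotomous LP, and $B>\sqrt2\,a$.

\subsection{Line-shape equation}

Define the complex line shape
\begin{equation}
K(\lambda)\equiv\int_0^\infty\ud\zeta\,e^{-\lambda\zeta}\big\langle e^{i\int_0^\zeta\Omega}\big\rangle .
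\end{equation}
We shall compare $G_2$ with $\GK\equiv\lK/2$, where $\lK$ is the positive root of
\begin{equation}
\lambda=4(\gamma P)^2\re K(\lambda).
\label{eq:kubo}
\end{equation}
Its existence and uniqueness are shown in Sec.~\ref{ssec:mono}.

The function $K$ is explicit. For Gaussian noise, $\int_0^\zeta\delta\beta$ has variance $2D(\zeta)$, and
\begin{equation}
\begin{aligned}
K(\lambda)&=\int_0^\infty\ud\zeta\,e^{-(\lambda-i\Omega_0)\zeta-\omega^4D(\zeta)},\\
D(\zeta)&=\sigma^2\re\frac{e^{-c\zeta}-1+c\zeta}{c^2}.
\end{aligned}
\label{eq:KG}
\end{equation}
For dichotomous LP noise, Eq.~\eqref{eq:FK} is a $2\times2$ problem, and
\begin{equation}
\frac1{K(\lambda)}=\lambda-i\Omega_0+\frac{\omega^4\sigma^2}{\lambda+B-i\Omega_0}.
\label{eq:KD}
\end{equation}

\subsection{Exact equation for the second moment}

Let $s(z)=\frac12\mathrm{tr}\,M^{\mathrm T}M$ and $S=\langle s\rangle$. Since $\frac12\|M\|^2\le s\le\|M\|^2$, the growth rate of $S$ is $2G_2$. The quantity $s$ is the mean of $|u|^2$ over the phase of a unit input, and the same mean of $u^2$ vanishes at $z=0$. Equation~\eqref{eq:quad} then gives $|S'|\le aS$ and
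\begin{equation}
s(z)=1+a^2\!\int_0^z\!\ud z_1\!\int_0^{z_1}\!\ud z_2\,\cos\Big(\int_{z_2}^{z_1}\!\Omega\Big)s(z_2).
\end{equation}

We iterate this equation. The $n$th term is an ordered integral of a product of $n$ cosines, taken over disjoint intervals. We average it with the Markov property and take the Laplace transform. By Eq.~\eqref{eq:FK}, each cosine contributes the operator
\begin{equation}
\cR\equiv\tfrac12\big[(A-i\Omega)^{-1}+(A+i\Omega)^{-1}\big],
\end{equation}
and each remaining interval contributes $A^{-1}$. Both have norm at most $1/\re\lambda$. For $\re\lambda>a$, therefore,
\begin{equation}
\begin{aligned}
\hat S(\lambda)&=\sum_{n\ge0}a^{2n}\big(1,(A^{-1}\cR)^nA^{-1}1\big)\\
&=\big(1,(A-a^2\cR)^{-1}1\big).
\end{aligned}
\label{eq:Shat}
\end{equation}

Now let $\re\lambda>0$ and $b\equiv\re\lambda+B$. If $v=(A\mp i\Omega)^{-1}h$, the term containing $\Omega$ drops out of $\re(v,h)$, and Eq.~\eqref{eq:gap} yields
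\begin{equation}
\re(v,h)\ge\re\lambda\,|(1,v)|^2+b\|Qv\|^2.
\label{eq:energy}
\end{equation}
This is the reason why our estimates do not depend on the size of $\Omega$.

For $h=Qh$, Eq.~\eqref{eq:energy} gives $\|Qv\|\le\|h\|/b$. Hence $\|Q\cR Q\|\le1/b$, and likewise $\|A^{-1}Q\|\le1/b$. A Neumann series shows that, on functions of zero mean,
\begin{equation}
T\equiv(A-a^2Q\cR Q)^{-1},\qquad\|T\|\le\frac{b}{b^2-a^2},
\label{eq:T}
\end{equation}
exists and is analytic for $\re\lambda>0$. Taking the Schur (Feshbach) complement of this block in Eq.~\eqref{eq:Shat}, we obtain
\begin{equation}
\begin{aligned}
1/\hat S(\lambda)&=\lambda-\Sigma(\lambda),\\
\Sigma&=a^2(1,\cR1)+a^4(Q\cR^*1,TQ\cR1).
\end{aligned}
\label{eq:Sigma}
\end{equation}
The function $\Sigma$ is analytic for $\re\lambda>0$, and bounded in every half plane $\re\lambda\ge\ell_0>0$.

We prove in App.~\ref{app:poles} that, if $\lambda-\Sigma$ has a positive zero, then $z^{-1}\log S$ converges to the largest one. From now on we may thus take $\lambda>0$.

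\subsection{Size of the remainder}

Let $w=(A-i\Omega)^{-1}1$ and $\tilde w=(A^*+i\Omega)^{-1}1$. Then $(1,w)=K$, $(1,\tilde w)=\bar K$, $\cR1=\re w$ and $\cR^*1=\re\tilde w$.

The function $w$ is not constant, since $\Omega$ is not. By Eq.~\eqref{eq:energy}, $\re K>\lambda|K|^2$. We can therefore define
\begin{equation}
Z\equiv1/K,\quad\Gamma\equiv\re Z-\lambda>0,\quad N\equiv|Z|^2-a^2.
\end{equation}
Since $\re K=(\lambda+\Gamma)|K|^2$, Eq.~\eqref{eq:energy} and its analog for $\cL^*$ become
\begin{equation}
\|Qw\|^2\le\frac{\Gamma|K|^2}{b},\qquad\|Q\tilde w\|^2\le\frac{\Gamma|K|^2}{b}.
\label{eq:Qw}
\end{equation}
By Eqs.~\eqref{eq:T} and \eqref{eq:Qw}, the last term of Eq.~\eqref{eq:Sigma} can be written as $a^2\Gamma|K|^2\theta$, with $\theta(\lambda)$ real and
\begin{equation}
|\theta|\le\frac{a^2}{b^2-a^2}\le\frac{a^2}{B^2-a^2}<1.
\label{eq:theta}
\end{equation}
Collecting terms, we have the exact identity
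\begin{equation}
\lambda-\Sigma=a^2\Gamma|K|^2(F-1-\theta),\qquad F\equiv\frac{\lambda N}{a^2\Gamma}.
\label{eq:F}
\end{equation}
Equation~\eqref{eq:kubo} is equivalent to $F=1$, while the true growth rate solves $F=1+\theta$.

For LP noise $\cL$ is self-adjoint. Then $\cR$ is self-adjoint, $T$ is positive, and $\theta\ge0$.

\subsection{Stability of the root}
\label{ssec:mono}

A small change in an equation may move its root a long way. To exclude this for all parameters, we write
\begin{equation}
F=\frac{\lambda}{\lambda+B}H,\qquad H\equiv\frac{(\lambda+B)N}{a^2\Gamma},
\label{eq:H}
\end{equation}
and show that $H$ is nondecreasing wherever it is positive. Primes denote $\lambda$ derivatives in this subsection.

The resolvent identity gives
\[
K'=-(\tilde w,w)=-K^2-(Q\tilde w,Qw).
\]
By Eq.~\eqref{eq:Qw}, $Z'=1+\delta$ with $|\delta|\le\Gamma/b$, and $\Gamma'=\re\delta$. Where $N>0$,
\begin{equation}
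\Big(\log\frac N\Gamma\Big)'=\frac{2(\lambda+\Gamma)}N+\frac1\Gamma\re\Big[\Big(\frac{2\Gamma\bar Z}N-1\Big)\delta\Big].
\end{equation}
Using $|Z|^2=N+a^2$ and $\re Z=\lambda+\Gamma$, we find
\begin{equation}
\Big|\frac{2\Gamma\bar Z}N-1\Big|^2=1-\frac{4\lambda\Gamma}N+\frac{4a^2\Gamma^2}{N^2}\le\Big(1+\frac{2a\Gamma}N\Big)^2.
\end{equation}
Since $b>a$, it follows that
\begin{equation}
\Big(\log\frac N\Gamma\Big)'\ge\frac{2\Gamma}N\Big(1-\frac ab\Big)-\frac1b\ge-\frac1b .
\end{equation}
This is $(\log H)'\ge0$. So $H$ is positive on a half line, on which $F$ is strictly increasing.

At $\lambda=a$ we have $N\ge(a+\Gamma)^2-a^2>2a\Gamma$, hence $F(a)>2$. For $\lambda<a$ we have $F\le\lambda H(a)/B$, which tends to zero with $\lambda$. Thus $F=1$ has exactly one positive root, and $\lK<a$. By Eqs.~\eqref{eq:theta} and \eqref{eq:F}, $\lambda-\Sigma$ also changes sign in $(0,a)$. Appendix~\ref{app:poles} then applies, and $\lambda_*=2G_2$ is a positive solution of $F=1+\theta$.

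Both roots lie where $H>0$. By Eq.~\eqref{eq:H} and the monotonicity of $H$, the ratio
\[
\varrho=\frac{\lambda_*/(\lambda_*+B)}{\lK/(\lK+B)}
\]
lies between $1$ and $F(\lambda_*)/F(\lK)=1+\theta(\lambda_*)$. With $b=\lambda_*+B$, we obtain
\begin{equation}
\Big|\frac{\lambda_*}{\lK}-1\Big|=\frac bB|\varrho-1|\le\frac bB\,\frac{a^2}{b^2-a^2}\le\frac{a^2}{B^2-a^2}.
\end{equation}
The last step holds because $b/(b^2-a^2)$ decreases for $b>a$. If $\theta\ge0$, then $\lambda_*\ge\lK$.

\subsection{Results}
\label{ssec:resbroad}

We have proved the following. \textit{Let the noise be Gaussian LP, Gaussian BP or dichotomous LP, with $B>2\sqrt2\gamma P$. For every $\omega\neq0$, $\sigma>0$, $\beta_2^0$ and $\kappa_0$, Eq.~\eqref{eq:kubo} has a unique positive root $2\GK$, the limit defining $G_2$ exists, and}
\begin{equation}
\boxed{\;\Big|\frac{G_2(\omega)}{\GK(\omega)}-1\Big|\le\frac{4(\gamma P)^2}{B^2-4(\gamma P)^2}\;}
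\label{eq:main}
\end{equation}
\textit{For LP noise, moreover, $G_2\ge\GK$.}

The LP gain curves of Ref.~\cite{Armaroli2022} have $B=4\pi$ and $\gamma P=1$, so that $\GK\le G_2\le1.026\,\GK$. This holds at both noise levels considered there and at every detuning, including the tails where the cumulant expansion was found to fail.

For white noise, $D=N_0\zeta/4$ and $Z=\lambda+\Gamma-i\Omega_0$, with constant $\Gamma=N_0\omega^4/4$. Equation~\eqref{eq:kubo} then becomes the exact cubic of the white-noise theory \cite{Abdullaev1996},
\begin{equation}
\lambda\big[(\lambda+\Gamma)^2+\Omega_0^2-a^2\big]=a^2\Gamma.
\label{eq:white}
\end{equation}
Up to the error in Eq.~\eqref{eq:main}, color only makes the dephasing rate and the mismatch in this cubic depend on $\lambda$.

The leading term $a^2/B^2$ of the bound cannot be lowered in this class of processes. Take dichotomous noise with $\sigma=\beta_2^0$ and let $\omega\to\infty$. Set $y=\lambda+B/2$. Then $\cR$ tends to $y/(y^2+a^2)$ times the projector on the state of zero GVD. The poles of Eq.~\eqref{eq:Shat} obey $4y^4=B^2(y^2+a^2)$, which reproduces the plateau found in Ref.~\cite{Armaroli2022}. Equation~\eqref{eq:kubo} becomes $2\lambda=a^2y/(y^2+a^2)$. With $t=a^2/B^2$, the two roots are
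\begin{equation}
\begin{aligned}
\lambda_*&=Bt\,[1-5t+O(t^2)],\\
\lK&=Bt\,[1-6t+O(t^2)],
\end{aligned}
\end{equation}
and their ratio is $1+t+O(t^2)$.

The proof used only the properties of $\cL$ listed in Sec.~\ref{sec:model}. Equation~\eqref{eq:main} therefore holds for any finite sum of independent processes of these types, with $B$ the smallest bandwidth. It also allows constant higher even-order dispersion, which only changes $\Omega_0$.

\section{Large detuning}
\label{sec:tail}

We now take Gaussian noise, LP or BP, with any $B>0$. We let $\omega\to\infty$ with all other parameters fixed. The method is that of perturbed test functions, as used for Lyapunov exponents in Ref.~\cite{Arnold1986}. Here the small parameter is a dephasing length.

\subsection{Dephasing length}

Conditioned on $Y_0$ and $Y_\zeta$, the integral $\int_0^\zeta\delta\beta$ is Gaussian. Its variance $V(\zeta)$ is nonrandom, and $V\ge C\min(\zeta^3,\zeta)$ with $C>0$ (App.~\ref{app:gauss}). Hence
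\begin{equation}
\tau\equiv\int_0^\infty\ud\zeta\,e^{-\omega^4V(\zeta)/2}=O(\omega^{-4/3}).
\end{equation}
We define
\begin{equation}
w_n(y)=\int_0^\infty\ud\zeta\,\big\langle e^{in\int_0^\zeta\Omega}w_{n-1}(Y_\zeta)\big\rangle_y
\end{equation}
for $n=1,2$, with $w_0=1$. Conditioning on $Y_\zeta$ shows that $|w_n|\le\tau^n$ for all $y$.

Since $Y$ depends linearly on $y$, each $w_n$ is an absolutely convergent superposition of plane waves in $y$ with bounded wave vectors. It is thus smooth, and it solves $(\cL+in\Omega)w_n=-w_{n-1}$.

The mean of $\re w_1$ is $k_0\equiv\re K(0)$. Put $\zeta=\zeta'/\omega^2$ in Eq.~\eqref{eq:KG}. We have $D\sim\sigma^2\zeta^2/2$ near zero and $2D\ge V$, so $D\ge C'\min(\zeta^2,\zeta)$. Dominated convergence gives
\begin{equation}
\omega^2k_0\to\int_0^\infty\!\ud\zeta'\cos(\beta_2^0\zeta')\,e^{-\sigma^2\zeta'^2/2}=\pi\rho_0,
\label{eq:k0}
\end{equation}
where
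\begin{equation}
\rho_0\equiv\frac{e^{-(\beta_2^0)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}
\end{equation}
is the probability density of $\beta_2$ at zero.

\subsection{Moments of arbitrary order}

Fix a real $q$ and a unit input $u(0)$, and let $\vartheta=\arg u^2$. By Eq.~\eqref{eq:quad}, $\vartheta'=\Omega+2p\cos\vartheta$ and $(\log|u|)'=p\sin\vartheta$. On functions $|u|^q\varphi(y,\vartheta)$, the generator of $(Y,u)$ acts on $\varphi$ as $\cA=\cA_0+\cA_1$, with
\begin{equation}
\cA_0=\cL+\Omega\partial_\vartheta,\qquad\cA_1=p(2\cos\vartheta\,\partial_\vartheta+q\sin\vartheta).
\end{equation}
We choose $\varphi=1+\varphi_1+\varphi_2$, where
\begin{equation}
\begin{aligned}
\varphi_1&=qp\im(e^{i\vartheta}w_1),\\
\varphi_2&=\tfrac12q(2-q)p^2\re(e^{2i\vartheta}w_2).
\end{aligned}
\end{equation}
Direct substitution gives
\begin{equation}
\begin{gathered}
\cA_0\varphi_1+\cA_11=0,\qquad\cA_0\varphi_2+\cA_1\varphi_1=d_q\re w_1,\\
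d_q\equiv\tfrac12q(q+2)p^2.
\end{gathered}
\end{equation}
Since $\varphi=1+O(\tau)$ and $\cA_1\varphi_2=O(\tau^2)$, we have $\cA\varphi/\varphi=d_q\re w_1+O(\tau^2)$, uniformly in $y$ and $\vartheta$.

By It\^o's formula, $|u|^q\varphi\exp(-\int_0^z\cA\varphi/\varphi)$ is a local martingale. It is bounded on finite intervals, so its mean is constant. With $X\equiv\int_0^z\re w_1(Y)$, this yields
\begin{equation}
\frac1z\log\big\langle|u|^qe^{-d_qX}\big\rangle=O(\tau^2)+O(1/z).
\label{eq:mart}
\end{equation}

Next we control $X$. For fixed real $t$, the function $t(\re w_1-k_0)$ has zero mean and is bounded by $\eta=2|t|\tau$. For a unit vector $v$ and $\eta<B$, Eq.~\eqref{eq:gap} gives
\begin{multline}
\re\big(v,(\cL+t\re w_1)v\big)-tk_0\\
\le2\eta\|Qv\|-(B-\eta)\|Qv\|^2\le\frac{\eta^2}{B-\eta}.
\end{multline}
This bounds the growth of the Feynman--Kac semigroup, so that
\begin{equation}
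\frac1z\log\langle e^{tX}\rangle\le tk_0+O(\tau^2).
\label{eq:X}
\end{equation}

Finally, let $r>1$ and $r'=r/(r-1)$. H\"older's inequality gives
\begin{align*}
\langle|u|^q\rangle&\le\big\langle|u|^{qr}e^{-d_{qr}X}\big\rangle^{\frac1r}\big\langle e^{r'd_{qr}X/r}\big\rangle^{\frac1{r'}},\\
\big\langle|u|^{q/r}e^{-d_{q/r}X}\big\rangle&\le\langle|u|^q\rangle^{\frac1r}\big\langle e^{-r'd_{q/r}X}\big\rangle^{\frac1{r'}}.
\end{align*}
Let $E_q$ be the upper or the lower limit of $z^{-1}\log\langle|u|^q\rangle$. By Eqs.~\eqref{eq:mart} and \eqref{eq:X},
\begin{equation}
rd_{q/r}k_0-O(\tau^2)\le E_q\le\frac{d_{qr}}rk_0+O(\tau^2).
\end{equation}
We multiply by $\omega^2$ and note that $\omega^2\tau^2\to0$. Letting first $\omega\to\infty$ and then $r\to1$, we get $\omega^2E_q\to\pi\rho_0d_q$ for every real $q$.

For $q>0$ this determines $G_q$, because $\|M\|$ lies between the length of one column and the sum of the lengths of both. For $G_0$, Jensen's inequality gives $-E_{-q}/q\le G_0\le G_q$, and we let $q\to0$.

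\subsection{Results}

\textit{For Gaussian LP or BP noise, every $B>0$ and every $q\ge0$,}
\begin{equation}
\boxed{\;\lim_{\omega\to\infty}\omega^2G_q(\omega)=\frac\pi2(q+2)(\gamma P)^2\rho_0\;}
\label{eq:tail}
\end{equation}

In particular, $G_2\sim2\pi(\gamma P)^2\rho_0/\omega^2$, and a single long fiber has half this gain. The tail does not depend on $B$ or $\kappa_0$. For $\beta_2^0\ne0$ its coefficient vanishes faster than any power of $\sigma$, so it is invisible in an expansion in the noise amplitude.

The solvable models behave differently. For white noise, Eq.~\eqref{eq:white} gives a tail in $\omega^{-4}$. For dichotomous noise with $\sigma\ne|\beta_2^0|$, Eq.~\eqref{eq:KD} gives
\begin{equation}
\GK\sim\frac{2(\gamma P)^2B\sigma^2}{[(\beta_2^0)^2-\sigma^2]^2\,\omega^4}.
\end{equation}
The LP functional closure of Ref.~\cite{Armaroli2022} returns the dichotomous gain. In the range of Eq.~\eqref{eq:main} and for such $\sigma$, it therefore underestimates the Gaussian gain by a factor that grows as $\omega^2$.

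\section{Narrowband random dispersion}
\label{sec:narrow}

We turn to the limit $B\to0$, with $\sigma$, $\omega$, $\kappa_0$ and $q>0$ fixed. The noise is Gaussian unless stated otherwise.

Let $\Lambda_0=2\pi/\kappa_0$, or any fixed length if $\kappa_0=0$. For a frozen envelope $\psi\equiv\alpha\in\mathbb C$, let $M_\alpha$ be the transfer matrix over one period, and let $e^{\GF(\alpha)\Lambda_0}$ be its spectral radius. We define
\begin{equation}
G_*\equiv\sup_{\alpha}\GF(\alpha)\in[0,p].
\end{equation}
For $\kappa_0>0$, $\GF$ is the PR gain at modulation amplitude $|\alpha|$. For $\kappa_0=0$ we have $G_*=p$, attained when $\Omega=0$.

We use two descriptions of the envelope. It satisfies $\ud\psi=-B\psi\,\ud z+\sigma\sqrt{2B}\,\ud\tilde W$, with $\tilde W$ a planar Brownian motion. Also, $\psi(z)=\tilde\psi(Bz)$, where the law of $\tilde\psi$ does not depend on $B$.

\subsection{Upper bound}

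Cut the fiber into blocks of length $L=n\Lambda_0$. The unitary triangular form of $M_\alpha$ shows that, uniformly in $\alpha$,
\begin{equation}
\|M_\alpha^n\|\le C_ne^{G_*L},\qquad C_n=1+ne^{p\Lambda_0}.
\label{eq:power}
\end{equation}
Let $I_j$ be the integral of $|\psi(z)-\psi(jL)|$ over the $j$th block. By Duhamel's formula, the transfer matrix of this block differs from $M^n_{\psi(jL)}$ by at most $CI_j$ in norm, with $C=\omega^2e^{pL}/2$. Therefore
\begin{equation}
\|M(JL)\|\le\big(C_ne^{G_*L}\big)^J\exp\Big(C\sum_{j<J}I_j\Big).
\end{equation}

The equation for $\psi$ gives
\[
I_j\le LB\int_{jL}^{(j+1)L}|\psi|+L\sigma\sqrt{2B}\,\eta_j,
\]
where $\eta_j$ is the maximum of $|\tilde W(z)-\tilde W(jL)|$ over the block. The $\eta_j$ are independent and identically distributed, with all exponential moments finite. By the Cauchy--Schwarz inequality, with $C'=2qCL$,
\begin{equation}
\big\langle e^{qC\sum I_j}\big\rangle^2\le\big\langle e^{C'\int_0^{BJL}|\tilde\psi|}\big\rangle\big\langle e^{C'\sigma\sqrt{2B}\eta_0}\big\rangle^J.
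\end{equation}
The first factor is at most $e^{C''BJL}$, with $C''$ independent of $B$ (App.~\ref{app:gauss}). The last average tends to $1$ as $B\to0$. Hence
\[
\limsup_{B\to0}G_q\le G_*+L^{-1}\log C_n,
\]
and the last term vanishes as $n\to\infty$.

\subsection{Lower bound}

Since $G_q\ge0$, we may assume $G_*>0$. Pick $\alpha$ with $\GF(\alpha)>0$. In a real eigenbasis, $M_\alpha=\mathrm{diag}(e_1,1/e_1)$ with $|e_1|=e^{\GF\Lambda_0}>1$.

Consider a matrix within $\eta$ of $M_\alpha$, in the operator norm associated with the maximum norm in this basis. If $2\eta<|e_1|-1/|e_1|$, it maps the cone $|\xi_2|\le|\xi_1|$ into itself. It also multiplies $|\xi_1|$ there by at least $|e_1|-\eta$.

By Duhamel's formula there is a $\delta>0$ such that all one-period matrices are this close to $M_\alpha$ as long as $|\psi-\alpha|<\delta$. The probability that this holds on $[0,z]$ is at least $c_1e^{-c_2Bz}$, with $c_{1,2}>0$ independent of $B$ (App.~\ref{app:gauss}). Keeping only this event in the average, we find
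\begin{equation}
G_q\ge\Lambda_0^{-1}\log(|e_1|-\eta)-c_2B/q .
\end{equation}
We let $B\to0$, then $\eta\to0$, and take the supremum over $\alpha$. This gives $\liminf_{B\to0}G_q\ge G_*$.

For dichotomous BP noise the argument is shorter, because $|\psi|=\sqrt2\sigma$ always. A block without a switch obeys Eq.~\eqref{eq:power} with $\GF(\sqrt2\sigma)$ in place of $G_*$. Blocks contain a switch independently of each other, with probability at most $BL$, and then have norm at most $e^{pL}$. Conversely, no switch occurs on $[0,z]$ with probability $e^{-Bz}$. The two bounds give $G_q\to\GF(\sqrt2\sigma)$.

\subsection{Results}

\textit{For every $q>0$, $\omega\ne0$ and $\sigma>0$,}
\begin{equation}
\lim_{B\to0}G_q=
\begin{cases}
\gamma P&\text{Gaussian LP},\\
\sup_{r\ge0}\GF(r)&\text{Gaussian BP},\\
\GF(\sqrt2\sigma)&\text{dichotomous BP}.
\end{cases}
\label{eq:slow}
\end{equation}

The Gaussian limits do not depend on $\sigma$. The average is dominated by rare fibers that stay near the most unstable amplitude, at a cost in probability that is only $O(B)$ per unit length.

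The LP limit shows that Eq.~\eqref{eq:main} needs a condition on $B$. Indeed, $|K|\le\int_0^\infty e^{-\omega^4D}\ud\zeta$, which tends to $\sqrt{\pi/2}/(\omega^2\sigma)$ as $B\to0$. Any root of Eq.~\eqref{eq:kubo} is then small for large $\omega^2\sigma$, whereas $G_2\to\gamma P$.

The BP limit can be evaluated at the resonance $\Omega_0=m\kappa_0$, with $m$ an integer. For $\alpha=r$, set $u=e^{i\Phi/2}v$, with
\[
\Phi=m\kappa_0z+\frac{\omega^2r}{\kappa_0}\sin\kappa_0z .
\]
Then $v'=ipe^{-i\Phi}\bar v$, and the one-period matrices of $u$ and $v$ agree up to a sign. We expand the half trace of the latter in $\ell\equiv p\Lambda_0$. Only even orders contribute, and the term of order $2n$ is at most $\ell^{2n}/(2n)!$. The second-order term is $\frac12p^2|\int_0^{\Lambda_0}e^{-i\Phi}|^2$. Thus
\begin{multline}
\Big|\cosh[\GF(r)\Lambda_0]-1-\frac{\ell^2}2J_m^2\Big(\frac{\omega^2r}{\kappa_0}\Big)\Big|\\
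\le\cosh\ell-1-\frac{\ell^2}2 ,
\label{eq:bessel}
\end{multline}
where $J_m$ is the Bessel function. For short periods, $G_*=\gamma P\max|J_m|\,[1+O(\ell^2)]$. At the first resonance this is about $0.58\,\gamma P$, however weak the noise.

Reference~\cite{Armaroli2022} describes the first BP sidelobe as converging to the PR sidelobe of amplitude $\sqrt2\sigma$, with little difference between the two processes. Equation~\eqref{eq:slow} confirms this for dichotomous noise and disproves it for the asymptotic mean gain of Gaussian noise. Take the parameters used there, $\gamma P=\beta_2^0=1$, $\kappa_0=2\pi$ and $2\sigma^2=\pi/10$, at $\omega^2=2\pi-2$. Equation~\eqref{eq:bessel} gives a Gaussian limit above $0.49$ and a dichotomous limit below $0.35$.

This does not contradict the simulations of Ref.~\cite{Armaroli2022}. In Eq.~\eqref{eq:slow} the limit $z\to\infty$ is taken first, and a finite ensemble of finite fibers need not contain the dominant realizations.

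\section{Conclusions}

We have determined the MI gain of fibers with Gaussian colored dispersion without expanding in the noise or truncating a moment hierarchy. For $B>2\sqrt2\gamma P$, one scalar equation gives the mean-square gain at all detunings and noise strengths, with the relative error stated in Eq.~\eqref{eq:main}. For any bandwidth, the gain of every moment decays as $\omega^{-2}$, with a coefficient set by the density of zero GVD. For vanishing bandwidth, the gain of every positive moment is set by the most unstable frozen amplitude. In both limits the Gaussian and dichotomous processes differ qualitatively, although they have the same spectrum.

For $B\le2\sqrt2\gamma P$, a range that includes the BP examples of Ref.~\cite{Armaroli2022}, we have obtained the two limits but no uniform formula. A uniform formula for the single-fiber gain, and the nonlinear stage of the instability, also remain open.

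\appendix

\section{Growth rate and poles}
\label{app:poles}

Suppose that $\lambda-\Sigma$ has a positive zero $\lambda_1$. Since $\Sigma$ is bounded for $\re\lambda\ge\ell_0>0$, each such half plane contains finitely many zeros. Choose $\ell_0\in(0,\lambda_1)$ with no zero on the line $\re\lambda=\ell_0$. In this half plane $\hat S-1/\lambda=O(|\lambda|^{-2})$ at infinity. We can thus shift the Laplace inversion contour to that line, and $S$ is a finite sum of residues plus $O(e^{\ell_0z})$.

Let $\lambda_*$ be the largest real part of a zero. Then
\[
S(z)=z^ke^{\lambda_*z}\,[\Pi(z)+o(1)]
\]
for some integer $k\ge0$, where $\Pi\not\equiv0$ is a finite sum of oscillating exponentials. As $S>0$ and $\Pi$ is almost periodic, $\Pi\ge0$, so its mean is positive. It therefore contains a nonoscillating term, which means that $\lambda_*$ is itself a zero.

Moreover, $\Pi$ exceeds half its mean somewhere in every interval of a fixed, sufficiently large length. Together with $|S'|\le aS$, this gives $z^{-1}\log S\to\lambda_*$.

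\section{Gaussian estimates}
\label{app:gauss}

\textit{Conditional variance.} By Eq.~\eqref{eq:OU}, given $Y_0$, the random parts of $\int_0^\zeta Y$ and $Y_\zeta$ are stochastic integrals. Their kernels are $\sigma\sqrt{2B}$ times $(1-e^{-ct})/c$ and $e^{-ct}$, with $t=\zeta-z$. Gaussian conditioning is an orthogonal projection, so
\begin{equation}
V(\zeta)=\frac{2B\sigma^2}{|c|^2}\min_{\alpha\in\mathbb C}\int_0^\zeta\ud t\,|1-\alpha e^{-ct}|^2 .
\end{equation}
This function is continuous and positive for $\zeta>0$. It behaves as $B\sigma^2\zeta^3/6$ for $\zeta\to0$ and as $2B\sigma^2\zeta/|c|^2$ for $\zeta\to\infty$. Hence $V\ge C\min(\zeta^3,\zeta)$.

\textit{Exponential moment.} The covariance operator of $(\tilde\psi_1,\tilde\psi_2)$ on $[0,t]$ has eigenvalues $\mu_k\le2\sigma^2$, with sum $2\sigma^2t$. Thus
\[
\big\langle e^{\int_0^t|\tilde\psi|^2/8\sigma^2}\big\rangle=\prod_k\Big(1-\frac{\mu_k}{4\sigma^2}\Big)^{-1/2}\le e^{t/2}.
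\]
Since $C'|\tilde\psi|\le|\tilde\psi|^2/8\sigma^2+2\sigma^2C'^2$, we obtain $\langle e^{C'\int_0^t|\tilde\psi|}\rangle\le e^{C''t}$ with $C''=\frac12+2\sigma^2C'^2$.

\textit{Confinement.} Start $\tilde\psi$ in the closed disk of radius $\delta/2$ about $\alpha$. Consider the event that it stays in the open disk of radius $\delta$ over a unit interval and ends in the smaller disk. As $\tilde\psi$ is a nondegenerate diffusion, this event has a probability bounded below by some $e^{-c_2}$, uniformly in the starting point. The Markov property, applied $\lceil Bz\rceil$ times, gives the bound $c_1e^{-c_2Bz}$.

\begin{thebibliography}{99}
\bibitem{Zakharov2009} V.~E. Zakharov and L.~A. Ostrovsky, Physica D \textbf{238}, 540 (2009).
\bibitem{Tai1986} K. Tai, A. Hasegawa, and A. Tomita, Phys. Rev. Lett. \textbf{56}, 135 (1986).
\bibitem{Smith1996} N.~J. Smith and N.~J. Doran, Opt. Lett. \textbf{21}, 570 (1996).
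\bibitem{Mussot2018} A. Mussot, M. Conforti, S. Trillo, F. Copie, and A. Kudlinski, Adv. Opt. Photon. \textbf{10}, 1 (2018).
\bibitem{Abdullaev1996} F.~Kh. Abdullaev, S.~A. Darmanyan, A. Kobyakov, and F. Lederer, Phys. Lett. A \textbf{220}, 213 (1996).
\bibitem{Garnier2000} J. Garnier and F.~Kh. Abdullaev, Physica D \textbf{145}, 65 (2000).
\bibitem{Dujardin2021} G. Dujardin \textit{et al.}, Phys. Rev. A \textbf{103}, 053521 (2021).
\bibitem{Armaroli2023} A. Armaroli \textit{et al.}, Phys. Rev. A \textbf{108}, 023510 (2023).
\bibitem{ArmaroliConforti} A. Armaroli and M. Conforti, \textit{Random telegraph dispersion-management: modulational instability}, arXiv:2311.06071.
\bibitem{Karlsson1998} M. Karlsson, J. Opt. Soc. Am. B \textbf{15}, 2269 (1998).
\bibitem{Farahmand2004} M. Farahmand and M. de Sterke, Opt. Express \textbf{12}, 136 (2004).
\bibitem{Blass2013} T. Blass and L.~A. Romero, \textit{Stability of ordinary differential equations with colored noise forcing}, arXiv:1301.2085.
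\bibitem{Armaroli2022} A. Armaroli, G. Dujardin, A. Kudlinski, A. Mussot, S. Trillo, S. De Bi\`evre, and M. Conforti, Phys. Rev. A \textbf{105}, 013511 (2022); arXiv:2111.13691.
\bibitem{Anderson1954} P.~W. Anderson, J. Phys. Soc. Jpn. \textbf{9}, 316 (1954).
\bibitem{Kubo1954} R. Kubo, J. Phys. Soc. Jpn. \textbf{9}, 935 (1954).
\bibitem{Bourret1962} R.~C. Bourret, Nuovo Cimento \textbf{26}, 1 (1962).
\bibitem{Leggett1987} A.~J. Leggett \textit{et al.}, Rev. Mod. Phys. \textbf{59}, 1 (1987).
\bibitem{Goychuk2005} I. Goychuk and P. H\"anggi, Adv. Phys. \textbf{54}, 525 (2005).
\bibitem{Thomson1974} J.~J. Thomson and J.~I. Karush, Phys. Fluids \textbf{17}, 1608 (1974).
\bibitem{Laval1976} G. Laval, R. Pellat, and D. Pesme, Phys. Rev. Lett. \textbf{36}, 192 (1976).
\bibitem{Arnold1983} L. Arnold, H. Crauel, and V. Wihstutz, SIAM J. Control Optim. \textbf{21}, 451 (1983).
\bibitem{Benaim2023} M. Bena\"im, C. Lobry, T. Sari, and \'E. Strickler, \textit{A note on the top Lyapunov exponent of linear cooperative systems}, arXiv:2302.05874.
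\bibitem{Furstenberg1960} H. Furstenberg and H. Kesten, Ann. Math. Stat. \textbf{31}, 457 (1960).
\bibitem{Arnold1986} L. Arnold, G. Papanicolaou, and V. Wihstutz, SIAM J. Appl. Math. \textbf{46}, 427 (1986).
\end{thebibliography}

\end{document}
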